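\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ep{\varepsilon}
\def\Var{\operatorname{Var}}
\def\fhat{\hat{f}}

\title{Short proofs of the variability bounds for data streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Felber and Ostrovsky showed that a counter receiving increments and decrements
  at $k$ sites can be tracked to relative error $\ep$ with $O(\frac{k}{\ep} v)$
  messages deterministically, or $O((k + \frac{\sqrt{k}}{\ep}) v)$ messages with
  randomization, where $v$ is the variability of the stream. Their proof cuts
  time into blocks and runs an adapted monotone tracking algorithm inside each
  block.

  We give a shorter, self-contained proof. If the blocks have the right length,
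  the deterministic estimate can stay constant within a block, and the
  randomized estimate can be a plain sampled sum. The argument needs no separate
  regime for small values of the counter. It also covers arbitrary integer
  updates, for which the original proof loses a logarithmic factor.

  We derive both of the accompanying space lower bounds from one standard
  entropy inequality, and find that the stronger, deterministic one holds for
  randomized summaries as well.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Distributed monitoring, as formulated by Cormode, Muthukrishnan, and Yi
\cite{CMY}, asks a coordinator to follow a function of data that arrives at $k$
remote sites, using few messages. The basic example is a counter. If there are
$n$ increments and no decrements, relative error $\ep$ can be maintained with
$O(\frac{k}{\ep} \log n)$ messages deterministically. Huang, Yi, and Zhang
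\cite{HYZ} reduced this to $O((k + \frac{\sqrt{k}}{\ep}) \log n)$ using
randomness.

Decrements can force a linear cost, so better bounds have to depend on the
input. Liu, Radunovi\'c, and Vojnovi\'c \cite{LRV} obtained such bounds for
random inputs. For the related problem of historical quantiles, Tao, Yi, Sheng,
Pei, and Li \cite{TYSPL} charged each update the reciprocal of the current size
of the dataset. Felber and Ostrovsky \cite{FO} brought these approaches together
through a parameter $v$, the variability. Their main result is that $v$ can
replace $\log n$ in both counting bounds, for every stream of $\pm 1$ updates.
They complement it with space lower bounds proportional to $v$.

Their algorithms have two layers. The outer layer finds blocks of constant
variability and gives each a dyadic scale, treating small values separately. The
inner layer tracks the drift at every site. In the randomized case it does so by
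splitting the stream by sign and applying the estimator of \cite{HYZ}, with its
variance bound, to each part. Their randomized lower bound goes through a large
family of mutually distant sequences, built using a Chernoff bound for Markov
chains \cite{CLLM}.

We know of no later proof of these results. The closest later work is that of
Cohen, Shechner, and Stemmer \cite{CSS}, on streams with increments only. They
sample updates independently and synchronize after every $k$ samples, so that a
round changes the count by a fraction of about $\ep \sqrt{k}$. Their protocol
also withstands adaptively chosen inputs, which are considered neither here nor
in \cite{FO}. Since its rounds depend on the coins, it needs a further argument
to pass from accuracy in a given round to accuracy at a given time.

\paragraph{Our contributions}
We prove the main result of \cite{FO} with a single partition of time, whose
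block length is the only parameter. Section \ref{sec:variability} contains the
one fact about variability that we need. In section \ref{sec:upperbounds} two
settings of the parameter give the two upper bounds, now for arbitrary integer
updates. In section \ref{sec:lowerbounds} we prove both lower bounds by writing
bits directly into the stream. Section \ref{sec:framework} notes a consequence
for general aggregates.

The ingredients are known. Polling the sites after at most $k$ threshold reports
is the round structure of \cite{CMY}, and charging blocks to variability comes
from \cite{TYSPL, FO}. That plain sampling suffices in blocks of relative length
$\ep \sqrt{k}$ appears, for monotone streams, in \cite{CSS}. The estimator is
that of Horvitz and Thompson \cite{HT}. The lower bounds use the standard
entropy argument for augmented indexing and its familiar connection to comparing
integers (see \cite{MNSW, BJKK}), applied to switching sequences like those of
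\cite{FO}. What we add is the combination. In particular, we end blocks
deterministically, by comparing the total absolute size of the updates with an
unrounded threshold. This handles signs, large updates, and small counts
together, and leaves nothing to condition on.

\paragraph{Problem definition}
At each time $t = 1, 2, \ldots$ one of the $k$ sites receives an integer
$f'(t)$. We put $f(0) = 0$ and $f(t) = f(t-1) + f'(t)$. The updates and the
sites that receive them are fixed in advance. Between updates the sites and the
coordinator may exchange messages, and a broadcast counts as $k$ messages. After
the exchange at time $n$ the coordinator holds an estimate $\fhat(n)$. Given
$0 < \ep \le 1$, we call this estimate \emph{accurate} if
$|f(n) - \fhat(n)| \le \ep |f(n)|$. A deterministic algorithm must always be
accurate. A randomized algorithm must, for each $n$, be accurate with
probability at least $2/3$.

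\section{Variability}
\label{sec:variability}

Following \cite{FO}, the \emph{variability} of the stream is
\[
  v(n) = \sum_{t=1}^n v'(t), \qquad
  v'(t) = \min\left\{1, \frac{|f'(t)|}{|f(t)|}\right\},
\]
where $v'(t) = 1$ if $f(t) = 0$. Since $f(1) = f'(1)$, we have $v(n) \ge 1$ for
all $n \ge 1$.

The \emph{mass} of a set of updates is the sum of their absolute values. We
write $M(s,n) = \sum_{s < t \le n} |f'(t)|$. Mass forces variability, whatever
the signs of the updates.

\begin{lemma}
  \label{lem:mass}
  If $0 < \eta \le 1$ and $M(s,n) > \eta |f(s)|$, then $v(n) - v(s) \ge \eta/2$.
\end{lemma}
\begin{proof}
  Let $M = M(s,n)$. For $s < t \le n$, both $|f(t)|$ and $|f'(t)|$ are at most
  $|f(s)| + M \le 2M/\eta$. Hence $v'(t) \ge \eta |f'(t)| / (2M)$. Sum over $t$.
\end{proof}

\section{Upper bounds}
\label{sec:upperbounds}

The main result of \cite[section 3]{FO} is the case $f'(t) = \pm 1$ of the
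following theorem. Larger updates are handled there by a simulation with
$O(\log \max |f'|)$ overhead.

\begin{theorem}
  \label{thm:main}
  For every stream of integer updates, $f$ can be tracked through time $n$ by a
  deterministic algorithm using $O(\frac{k}{\ep} v(n))$ messages, and by a
  randomized algorithm using $O((k + \frac{\sqrt{k}}{\ep}) v(n))$ messages in
  expectation.
\end{theorem}

Neither algorithm needs to know $n$ or $v(n)$. Each message carries at most one
integer, of absolute value at most $M(0,n)$. For $\pm 1$ updates, messages
therefore have $O(\log n)$ bits, as in \cite{FO}.

\subsection{Partitioning time}

Fix a parameter $0 < \eta \le 1/4$. A block opens at a time $s$ when all parties
know $F = f(s)$, and it contains the updates from time $s+1$ until it closes.
The first block opens at time $0$. Within a block we use the real threshold
\[
  w = \eta |F| / k,
\]
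which may be less than one, or zero.

\begin{itemize}
\item Whenever the unreported mass that a site has received in this block
  exceeds $w$, the site reports that mass to the coordinator.
\item As soon as the reports in this block total more than $kw$, the coordinator
  closes the block. It asks each site for the sum of its updates, computes $f$,
  and broadcasts it. This opens the next block, in the same timestep.
\end{itemize}

\begin{lemma}
  \label{lem:blocks}
  Consider the end of a timestep $n \ge 1$, and let $s$, $F$, and $w$ belong to
  the block that is then open.
  \begin{enumerate}
  \item[(a)] $|f(n) - F| \le M(s,n) \le 2kw = 2\eta|F|$, and $|F| \le 2|f(n)|$.
  \item[(b)] At most $3 v(n) / \eta$ blocks have been opened, and each has used
    at most $4k$ messages.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The reported mass is at most $kw$, since the block is open, and each site
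  has at most $w$ unreported. The last claim follows from $2\eta \le 1/2$.

  (b) A block closes only when its mass exceeds $\eta$ times the absolute value
  of $f$ at its opening. By lemma \ref{lem:mass}, at most $2v(n)/\eta$ blocks
  have closed, and the open block adds $1 \le v(n)/\eta$. A block has at most
  $k$ reports, because each exceeds the block's threshold, and closing it takes
  $3k$ messages.
\end{proof}

\subsection{The deterministic algorithm}

Take $\eta = \ep/4$ and output $\fhat(n) = F$. By lemma \ref{lem:blocks}, the
error is at most $2\eta|F| \le \ep|f(n)|$, and the number of messages is at most
$12 k v(n) / \eta = 48 k v(n) / \ep$.

\subsection{The randomized algorithm}

Take $\eta = \min\{1/4,\ \ep\sqrt{k}/5\}$ and add one rule, applied before the
other two.

\begin{itemize}
\item A site that receives an update $x \ne 0$ forwards it to the coordinator,
  independently, with probability $p(x) = |x| / (|x| + w)$.
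\end{itemize}

The estimate $\fhat(n)$ is $F$ plus the sum of $x/p(x)$ over the updates
forwarded in the open block.

The partition ignores the coins, so for a given $n$ the values $s$, $F$, and $w$
are not random. A nonzero update $x$ in the open block contributes an independent
term with mean $x$ and variance $x^2 (1/p(x) - 1) = w|x|$. Thus
$E(\fhat(n)) = f(n)$, and by lemma \ref{lem:blocks}(a),
\[
  \Var(\fhat(n)) \;=\; w M(s,n) \;\le\; 2kw^2 \;=\; \frac{2\eta^2 F^2}{k}
  \;\le\; \frac{8}{25} \ep^2 f(n)^2 .
\]
By Chebyshev's inequality the estimate is inaccurate with probability at most
$8/25 < 1/3$. (If $f(n) = 0$, the variance is zero and the estimate is exact.)

Apart from the update that closes it, a block has mass at most $2kw$, again by
lemma \ref{lem:blocks}(a). Since $p(x) \le |x|/w$, at most $2k$ of these updates
are forwarded in expectation. (If $w = 0$, they are all zero and none is
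forwarded.) Each block therefore costs at most $4k + 2k + 1 \le 7k$ messages in
expectation, and the total is at most
\[
  \frac{21 k}{\eta} v(n) \;=\; 21 \max\left\{4k, \frac{5\sqrt{k}}{\ep}\right\} v(n).
\]
This completes the proof of theorem \ref{thm:main}. \qed

\section{Lower bounds}
\label{sec:lowerbounds}

The two lower bound theorems of \cite{FO} concern the \emph{tracing problem}. A
sequence $f(0), \ldots, f(n)$ is compressed into a summary, which must then
answer any one query $1 \le t \le n$ with an accurate estimate of $f(t)$. We say
that the summary \emph{traces} a class of sequences if, for each sequence in the
class and each query, it succeeds with probability at least $2/3$. Random bits
are not charged to the summary. As in the hard instances of \cite{FO}, $f(0)$
may now be nonzero. Resetting it to zero would add at most $1$ to the
variability.

Call two positive numbers $a < b$ \emph{separated} if $(1+\ep)a < (1-\ep)b$. If
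$f(t)$ is known to be one of two separated numbers, an accurate estimate tells
us which. We use this to read bits out of a summary, and then apply the
following standard lemma.

\begin{lemma}
  \label{lem:entropy}
  Let $x$ be uniform in $\{0,1\}^N$, let $R$ be independent of $x$, and let $S$
  be a $B$-bit function of $(x,R)$. If each $x_j$ can be guessed from
  $(S, R, x_1, \ldots, x_{j-1})$ with probability at least $2/3$, then
  $B \ge N/13$.
\end{lemma}
\begin{proof}
  Given the guess, $x_j$ is determined by whether the guess is wrong. The
  indicator of that event has entropy at most $h(1/3) < 12/13$, where $h$ is the
  binary entropy function. By the chain rule,
  \[
    N = H(x \mid R)
    \le H(S) + \sum_{j=1}^N H(x_j \mid S, R, x_1, \ldots, x_{j-1})
    \le B + \tfrac{12}{13} N . \qedhere
  \]
\end{proof}

Below, $S$ is the summary of a sequence that encodes $x$, and $R$ consists of
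all the coins used to build and query it.

\subsection{The deterministic bound}

The next theorem is \cite[theorem 4.1]{FO}, where it is stated for deterministic
summaries. Our proof does not need that restriction.

\begin{theorem}
  \label{thm:det}
  Fix $c < 1$. Let $\ep = 1/m$ for an integer $m \ge 2$, let $r \le n^c$ be a
  positive even integer, and let $v = \frac{6m+9}{2m+6} \ep r$. A summary that
  traces the sequences with $v(n) = v$ needs $\Omega(\frac{v}{\ep} \log n)$
  bits.
\end{theorem}
\begin{proof}
  Our sequences start at a level $a_0$ and change exactly $q$ times, moving
  through levels $a_1, \ldots, a_q$. For $m \ge 4$ take $q = r$ and alternate
  between $m$ and $m+3$. Consecutive levels are separated, and the variability
  is $\frac{r}{2}(\frac{3}{m} + \frac{3}{m+3}) = v$ no matter when the changes
  occur. Appendix \ref{sec:appendix} gives levels with the same two properties,
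  and with $r \le q \le 3r/2$, for $m = 2, 3$. We may assume $n$ is large enough
  that $q \le n/2$.

  Let $b = \lfloor \log_2 (n/q) \rfloor$ and $L = 2^b$. Read
  $x \in \{0,1\}^{qb}$ as integers $y_1, \ldots, y_q \in [0,L)$, most
  significant bits first, and make the $j$th change at time $(j-1)L + y_j + 1$.
  For $1 \le z \le L$, the value $f((j-1)L + z)$ is $a_j$ if $y_j < z$ and
  $a_{j-1}$ otherwise. So one query decides whether $y_j < z$, with probability
  at least $2/3$.

  Consider the bit of $y_j$ with place value $2^i$, and let $u$ be the
  contribution to $y_j$ of the bits before it. The bit is zero exactly when
  $y_j < u + 2^i$, so it can be guessed from the earlier bits with one query.
  Lemma \ref{lem:entropy} gives $B \ge qb/13 = \Omega(r \log n)$, and
  $r \ge v/(3\ep)$.
\end{proof}

\subsection{The randomized bound}

The next theorem contains \cite[theorem 4.2]{FO}, which assumes success
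probability $99/100$, length $n > 3v/\ep$, and a constant lower bound on
$v/\ep$.

\begin{theorem}
  \label{thm:rand}
  Let $0 < \ep \le 1/2$, $v > 0$, and $n \ge v/(10\ep)$. A summary that traces
  the sequences with $v(n) \le v$ needs at least $v/(130\ep)$ bits.
\end{theorem}
\begin{proof}
  Let $m = \lfloor 1/\ep \rfloor$ and $N = \lceil v/(10\ep) \rceil \le n$. Given
  $x \in \{0,1\}^N$, put $f(t) = m + 5x_t$ for $1 \le t \le N$, put
  $f(0) = f(1)$, and keep $f$ constant after time $N$. There are at most $N-1$
  changes, each adding at most $5/m \le 10\ep$ to the variability, so
  $v(n) \le v$. The levels $m$ and $m+5$ are separated, since
  $2\ep m \le 2 < 5(1-\ep)$. Hence query $t$ reveals $x_t$ with probability at
  least $2/3$, and lemma \ref{lem:entropy} gives $B \ge N/13$.
\end{proof}

Since we recover one bit at a time rather than the whole sequence, the sequences
need not be far apart. That is why no concentration inequality is needed.

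\section{Variability as a framework}
\label{sec:framework}

Felber and Ostrovsky also consider an arbitrary integer-valued function $f$ of a
dataset held at a single site, and bound the cost of tracking it by
$O(v(n)/\ep)$ with a separate potential argument \cite[section 5.2]{FO}. A lone
site can compute each difference $f'(t)$ itself. Because theorem \ref{thm:main}
allows differences of any size, this bound is its case $k = 1$.

We have not revisited their extension to item frequencies, or their estimates of
$v$ for nearly monotone and random streams. Those estimates concern only the
input, so they can be substituted into theorem \ref{thm:main} as they stand.

\appendix

\section{Levels for $m = 2$ and $m = 3$, theorem \ref{thm:det}}
\label{sec:appendix}

The levels $m$ and $m+3$ used in \cite{FO} are separated only when $m \ge 4$. In
the two remaining cases we use geometric progressions. For $\ep \le 1/2$, any
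two levels whose ratio exceeds $3$ are separated.

For $m = 3$ we need variability $v = 3r/4$. Take $q = r$ and $a_j = 4^j$, so
that each change contributes $3/4$.

For $m = 2$ we need variability $v = 21r/20$. Take $q = 3r/2$ and
$a_j = 10^j 3^{q-j}$, so that each change contributes $7/10$.

\end{document}
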